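\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bF}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\del}{\setminus}
\newcommand{\con}{/}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}

\begin{document}
\sloppy

\title{On Rota's conjecture for nonlinear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matroid is $q$-entropic if it is the matroid of an almost affine code,
linear or not, over an alphabet of size $q$. We show that, for all $q$ and
$k$, only finitely many excluded minors for the class of $q$-entropic
matroids have branch-width at most $k$, and that the $q$-entropic matroids
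of branch-width at most $k$ are well-quasi-ordered by minors.
\end{abstract}

\maketitle

\section{Introduction}

Rota~\cite{rota} conjectured that representability over a finite field is
characterized by finitely many excluded minors, and Geelen, Gerards, and
Whittle~\cite{solving} have announced a proof. We ask whether this
finiteness depends on linear algebra, or only on the alphabet being finite.

Let $\Sigma$ be a set of size $q\ge 2$ and let $M$ be a matroid on $E$. A
set $\cC\subseteq\Sigma^E$ {\em represents} $M$ if, for each
$X\subseteq E$, the words in $\cC$ have exactly $q^{r_M(X)}$ different
restrictions to $X$. Then $\cC$ is an {\em almost affine code}~\cite{sa}
and $M$ is {\em $q$-entropic}. The same matroids arise from ideal secret
sharing~\cite{bd}, from partition representations~\cite{matus}, and from
the Shannon entropy of $q$-valued random variables~\cite{as}. They form a
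minor-closed class, which contains the $\GF(q)$-representable matroids
when $q$ is a prime power. The natural analogue of Rota's Conjecture is
the following.

\begin{conjecture}\label{conj}
For each integer $q\ge 2$, the class of $q$-entropic matroids has only
finitely many excluded minors, up to isomorphism.
\end{conjecture}

For $q\le 5$ the $q$-entropic matroids are the $\GF(q)$-representable
ones, and for $q=6$ they are the regular ones; see~\cite{bc,kk4,kk5} and
the references in~\cite{kk5}. In general the class is not contained in the
representable matroids, since the non-Pappus matroid is
$9$-entropic~\cite{sa}. We establish Conjecture~\ref{conj} in each
branch-width, for every $q$.

\begin{theorem}\label{main}
For all integers $q\ge 2$ and $k\ge 1$, the class of $q$-entropic matroids
has, up to isomorphism, only finitely many excluded minors of branch-width
at most $k$.
\end{theorem}

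\begin{theorem}\label{wqo}
For all integers $q\ge 2$ and $k\ge 1$, the $q$-entropic matroids of
branch-width at most $k$ are well-quasi-ordered by minors.
\end{theorem}

For matroids representable over a finite field, these statements are due
to Geelen and Whittle~\cite{gw} and to Geelen, Gerards, and
Whittle~\cite{ggw}, respectively. Ben-David and Geelen~\cite{bg}
strengthened the first by bounding the number of nested $k$-separations in
an excluded minor. All of this work relies on the subspace in which the
spans of the two sides of a separation meet. A nonlinear code need not have
any such object. For example, the solutions of $g_1g_2g_3g_4=1$ in a
non-abelian finite simple group represent $U_{3,4}$, and
$(\{1,3\},\{2,4\})$ is a $2$-separation, yet only the constant functions
of $(g_1,g_3)$ are determined by $(g_2,g_4)$.

Our substitute for the missing subspace is an inequality, Theorem~\ref{ladder}.
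For a single separation it reads as follows. Let $(A,B)$ be a partition of
a $q$-entropic matroid with $r(A)+r(B)-r(E)=k$. For $i\in\{1,\ldots,m\}$,
let $x_i\in A$, $X_i\subseteq A$, and $Y_i\subseteq B$, and suppose that
$x_i\notin\cl(X_i\cup Y_i)$ for all $i$, while $x_i\in\cl(X_i\cup Y_j)$
whenever $i<j$. Then
$$ m\le 1+\frac{q^k-1}{q-1}.$$
This bound is attained by linear codes. It resembles the skew two-families
theorem~\cite{frankl}, and its proof is related to the fooling-set
arguments used in communication complexity and information-theoretic
cryptography; see, for example,~\cite{av}. The rest of the proof is purely
matroidal. It uses the equivalence relation on subsets from~\cite{bg} and
two results on trees from~\cite{ggw}.

Theorems~\ref{main} and~\ref{wqo} are cases of Theorem~\ref{main2}, which
applies to every minor-closed class of matroids that are entropic over
alphabets of bounded size. That theorem also contains the results
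of~\cite{gw,ggw} just mentioned, and it covers multilinear representations
of any fixed order over a finite field. In Section~\ref{sec:bw} we combine
it with the grid theorem of~\cite{grid} to get the following.

\begin{corollary}\label{planar}
Let $q\ge 2$ and let $H$ be a planar graph. Up to isomorphism, only
finitely many excluded minors for the class of $q$-entropic matroids have
no $M(H)$-minor. Moreover, the $q$-entropic matroids with no $M(H)$-minor
are well-quasi-ordered by minors.
\end{corollary}

We do not prove Conjecture~\ref{conj} itself; the case that remains is that
of excluded minors with large grid minors. Also, unlike~\cite{bg}, we get
no computable bound on the excluded minors, because we do not know how to
splice two nonlinear codes together along a separation.

\section{Preliminaries}

Our matroid terminology is that of Oxley~\cite{oxley}. For sets $X$ and $Y$
in a matroid $M$ on $E$, we write
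$$\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y)\quad\mbox{and}\quad
\lambda(X)=\sqcap(X,E-X),$$
with a subscript when the matroid is not clear. The function $\sqcap$ is
non-negative and is non-decreasing in each argument. For disjoint sets $X$,
$Y$, and $Z$,
\begin{equation}\label{eq:chain}
\sqcap_{M\con Z}(X,Y)=\sqcap(X\cup Z,Y)-\sqcap(Z,Y)
=\sqcap(X,Y\cup Z)-\sqcap(X,Z).
\end{equation}
For disjoint $X$ and $Y$, let $\kappa(X,Y)$ be the minimum of $\lambda(Z)$
over all sets $Z$ with $X\subseteq Z\subseteq E-Y$. We use the following
form of Tutte's Linking Theorem; see~\cite[Theorem~8.5.2]{oxley}.

\begin{theorem}\label{tutte}
For disjoint sets $X$ and $Y$ in a matroid $M$ on $E$, some
$L\subseteq E-(X\cup Y)$ satisfies $\sqcap_{M\con L}(X,Y)=\kappa(X,Y)$.
\end{theorem}

Let $A\subseteq A'\subseteq E$. A set $L\subseteq A'-A$ is a {\em link} from
$A$ to $A'$ if
$$\sqcap(A,L)=0\quad\mbox{and}\quad E-A\subseteq\cl(L\cup(E-A')).$$
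In particular, the empty set is a link from $A$ to itself.

\begin{lemma}\label{links}
Let $A\subseteq A'\subseteq A''\subseteq E$ and let $B'=E-A'$.
\begin{itemize}
\item[(i)] If $\kappa(A,B')=\lambda(A)$, then there is a link from $A$ to
$A'$.
\item[(ii)] If $L$ is a link from $A$ to $A'$ and $L'$ is a link from $A'$
to $A''$, then $L\cup L'$ is a link from $A$ to $A''$.
\item[(iii)] If $L$ is a link from $A$ to $A'$, $X\subseteq A$, and
$Y\subseteq B'$, then
$$\sqcap(X\cup L,Y)=\sqcap(X,L\cup Y)+\sqcap(L,Y).$$
\item[(iv)] If $L$ is a link from $A$ to $A'$, $\lambda(A)=\lambda(A')$,
and $Y\subseteq B'$, then $\sqcap(A,L\cup Y)=\sqcap(A',Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Theorem~\ref{tutte} and~\eqref{eq:chain}, some $L\subseteq A'-A$ has
$\sqcap(A,L\cup B')-\sqcap(A,L)=\lambda(A)$. The first term is at most
$\lambda(A)$, so $\sqcap(A,L)=0$ and $\sqcap(A,L\cup B')=\lambda(A)$.
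Choose $L$ maximal with these two properties, and suppose that some
$e\in A'-A$ lies outside $\cl(L\cup B')$. Adding $e$ to $L\cup B'$ cannot
increase $\sqcap(A,L\cup B')$, so $e\notin\cl(A\cup L\cup B')$. Then
$L\cup\{e\}$ has both properties, contrary to maximality.

(ii) The closure condition is immediate, and~\eqref{eq:chain} gives
$\sqcap(A,L\cup L')\le\sqcap(A,L)+\sqcap(A\cup L,L')=0$.

(iii) This is~\eqref{eq:chain}, since $\sqcap(X,L)=0$.

(iv) As $L\cup B'$ spans $E-A$, part~(iii) gives
$$\lambda(A')\ge\sqcap(A\cup L,B')=\lambda(A)+\sqcap(L,B').$$
Hence $\sqcap(L,B')=0$ and $\sqcap(A\cup L,B')=\sqcap(A',B')$. By
\eqref{eq:chain}, the difference $\sqcap(A',Y)-\sqcap(A\cup L,Y)$ is
non-negative and non-decreasing in $Y$. It vanishes at $Y=B'$, so it
vanishes for all $Y\subseteq B'$. Now apply~(iii) with $X=A$.
\end{proof}

We refer to the members of a code as {\em codewords}. If $\cC$ represents
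$M$, then the following facts hold.
\begin{itemize}
\item[(C1)] Two codewords that agree on $X$ also agree on $\cl(X)$.
\item[(C2)] If $X$ and $Y$ are disjoint, $\sqcap(X,Y)=0$, and $c,c'\in\cC$,
then some codeword agrees with $c$ on $X$ and with $c'$ on $Y$.
\item[(C3)] If $H$ is a hyperplane and $c\in\cC$, then exactly $q-1$ other
codewords agree with $c$ on $H$, and they differ from $c$ at every element
outside $H$.
\end{itemize}
The first two follow by counting restrictions. For the third, note that
restriction to a basis is a bijection from $\cC$ to the set of all words on
that basis, and use a basis consisting of a basis of $H$ and one other
element.

\begin{lemma}\label{lines}
If $n\ge q+2$, then neither $U_{2,n}$ nor $U_{n-2,n}$ is $q$-entropic.
\end{lemma}

\begin{proof}
In a code for $U_{2,n}$, a fixed codeword agrees with $q-1$ others in each
position, and with none in two positions. So $n(q-1)\le q^2-1$. In a code
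for $U_{n-2,n}$, distinct codewords differ in at least three positions. So
the Hamming balls of radius one around them are disjoint, and
$q^{n-2}(1+n(q-1))\le q^n$. Both inequalities give $n\le q+1$.
\end{proof}

\section{Codes and separations}

A {\em chain} of {\em length} $m$ in a matroid on $E$ consists of sets
$A_1\subseteq\cdots\subseteq A_m\subseteq E$ and, for each $i<m$, a link
$L_i$ from $A_i$ to $A_{i+1}$. The sets $A_i$ need not be distinct. The
{\em order} of the chain is the maximum of the numbers $\lambda(A_i)$. We
always write
$$B_i=E-A_i\quad\mbox{and}\quad L[i,j]=L_i\cup\cdots\cup L_{j-1}.$$
By Lemma~\ref{links}(ii), every subsequence of $A_1,\ldots,A_m$ is again a
chain, with the sets $L[i,j]$ as its links.

A {\em ladder} is a chain together with elements $x_i\in A_i$ and sets
$X_i\subseteq A_i$ and $Y_i\subseteq B_i$ such that
\begin{itemize}
\item $x_i\notin\cl(X_i\cup Y_i)$ for each $i$, and
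\item $x_i\in\cl(X_i\cup L[i,j]\cup Y_j)$ whenever $i<j$.
\end{itemize}
Any subsequence of a ladder is a ladder. The next theorem is the key step.
The idea is to count words that are made by joining one side of a codeword
to the other side of a second codeword.

\begin{theorem}\label{ladder}
In a $q$-entropic matroid, every ladder of order at most $k$ has length at
most $1+(q^k-1)/(q-1)$.
\end{theorem}

\begin{proof}
Let $\cC\subseteq\Sigma^E$ represent $M$, and consider a ladder of length
$m$ and order at most $k$. Let $\Omega_i$ be the set of words in $\Sigma^E$
that agree with some codeword on $A_i$ and with some, possibly different,
codeword on $B_i$. Then $\cC\subseteq\Omega_i$ and
$$|\Omega_i|=q^{r(A_i)+r(B_i)}\le q^k|\cC|.$$

We first define an injection $\theta_i:\Omega_i\to\Omega_{i+1}$ for each
$i<m$. Let $w\in\Omega_i$. By (C2), we can choose a codeword that agrees
with $w$ on $A_i\cup L_i$. Let $\theta_i(w)$ agree with that codeword on
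$A_{i+1}$ and with $w$ on $B_{i+1}$. Then $\theta_i(w)\in\Omega_{i+1}$, and
$\theta_i(w)$ agrees with $w$ on $A_i\cup L_i\cup B_{i+1}$. Since
$L_i\cup B_{i+1}$ spans $B_i$, (C1) shows that $\theta_i(w)$ determines
$w$. For $i\le j$, let $\theta_{ij}:\Omega_i\to\Omega_j$ be the composition
of $\theta_i,\ldots,\theta_{j-1}$, which is the identity when $i=j$. It is
injective, and
\begin{equation}\label{eq:agree}
\mbox{$\theta_{ij}(w)$ agrees with $w$ on $A_i\cup L[i,j]\cup B_j$.}
\end{equation}

Next we define sets $O_i\subseteq\Omega_i$. Let $O_m=\cC$. For $i<m$, let
$H_i$ be a hyperplane that contains $X_i\cup Y_i$ but not $x_i$. The set
$A_i\cup H_i$ is spanning because it contains $x_i$. The set $B_i\cup H_i$
is spanning because
$$x_i\in\cl(X_i\cup L[i,m]\cup Y_m)\subseteq\cl(H_i\cup B_i).$$
For each ordered pair $(c,c')$ of distinct codewords that agree on $H_i$,
put into $O_i$ the word $w$ that agrees with $c$ on $A_i$ and with $c'$ on
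$B_i$. This word agrees with $c$ on $A_i\cup H_i$ and with $c'$ on
$B_i\cup H_i$, so it determines the pair. Hence, by (C3),
$|O_i|=(q-1)|\cC|$.

We claim that $\theta_{ij}(O_i)$ is disjoint from $O_j$ whenever $i<j$.
Suppose that $w\in O_i$ arises from $(c,c')$ and that
$w'=\theta_{ij}(w)$ lies in $O_j$. Some codeword $d$ agrees with $w'$ on
$A_j\cup Y_j$: take $d=w'$ if $j=m$, and otherwise take the first codeword
of the pair that gives $w'$. By~\eqref{eq:agree}, $d$ agrees with $w$ on
$A_i\cup L[i,j]\cup Y_j$. Since $X_i\subseteq H_i$ and
$L[i,j]\cup Y_j\subseteq B_i$, it follows that $d$ agrees with $c'$ on
$X_i\cup L[i,j]\cup Y_j$. That set spans $x_i$, so $d(x_i)=c'(x_i)$. But
$d(x_i)=w(x_i)=c(x_i)$, and $c(x_i)\ne c'(x_i)$ by (C3). This proves the
claim.

As the maps $\theta_{jm}$ are injective, the sets $\theta_{im}(O_i)$, for
$i\in\{1,\ldots,m\}$, are pairwise disjoint subsets of $\Omega_m$.
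Therefore $(m-1)(q-1)+1\le q^k$.
\end{proof}

The bound is sharp when $q$ is a prime power and $k\ge 1$. Double every
point of $\PG(k-1,q)$, put one copy of each point in $A$ and the other in
$B$, and add a coloop to $A$. Use the chain in which every $A_i$ is $A$.
For $i<m$, let $X_i$ and $Y_i$ be the two copies of the $i$th hyperplane of
the geometry, and let $x_i\in A$ be a point of the geometry off that
hyperplane. Let $x_m$ be the coloop, $X_m=\emptyset$, and $Y_m=B$.

As an illustration, we show that a representable matroid can need an
exponentially large alphabet, even when nonlinear codes are allowed. This
is not used later.

\begin{corollary}\label{spike}
For each $n\ge 2$, there is a real-representable matroid on $4n$ elements
that is not $q$-entropic for any $q<2^n-3$.
\end{corollary}

\begin{proof}
For $s\in\{1,\ldots,n\}$, let $\alpha_s=2^{s-1}$ and
$\alpha_{n+s}=-2^{s-1}$. In $\mathbb R^{2n}$, take the $2n$ pairs of
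vectors $\{e_s,\ \mathbf 1+\alpha_s^{-1}e_s\}$, where $e_s$ is a unit
vector and $\mathbf 1$ is the all-ones vector. The union $A$ of the first
$n$ pairs has $\lambda(A)=2$. Choose the second vector from each pair
indexed by a set $S$, and the first vector from each other pair. These
vectors form a basis unless $\sum_{s\in S}\alpha_s=-1$. In that case, the
functional with $e_s\mapsto\alpha_s$ for $s\in S$ and $e_s\mapsto 0$ for
$s\notin S$ vanishes on the chosen vectors and on none of the others.

For $i\in\{1,\ldots,2^n-1\}$, let $X_i$ be the choice from the first $n$
pairs with sum $i-1$, let $Y_i$ be the choice from the last $n$ pairs with
sum $-i$, and let $x_i\in A-X_i$. This is a ladder in which every $A_i$ is
$A$. So, if the matroid is $q$-entropic, then $2^n-1\le q+2$.
\end{proof}

\section{Nested separations}

From now on, codes appear only through Theorem~\ref{ladder} and
Lemma~\ref{lines}. Let $A$ be a set in a matroid $M$ on $E$. As
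in~\cite{bg}, sets $X,X'\subseteq A$ are {\em equivalent at $A$} if
$\sqcap(X,Y)=\sqcap(X',Y)$ for all $Y\subseteq E-A$, and $\cP(M,A)$ is the
set of equivalence classes. We show that, in the absence of long ladders,
there are few classes, and that links can merge classes only a bounded
number of times. The first lemma converts a change in $\sqcap$, in either
direction, into the kind of change that occurs in a ladder.

\begin{lemma}\label{frame}
Let $(A,B)$ be a partition of the ground set of a matroid $M$, let
$l=\lambda(A)$, and let $X\subseteq A$. Then there are a set $K\subseteq A$
and elements $f_1,\ldots,f_l\in A$ with the following property. Whenever
$Y,Y'\subseteq B$ satisfy
$$\sqcap(A,Y)=\sqcap(A,Y')\quad\mbox{and}\quad
\sqcap(X,Y)\ne\sqcap(X,Y'),$$
there are $t\in\{1,\ldots,l\}$ and $T\subseteq\{1,\ldots,l\}$ such that
$f_t$ is spanned by $K\cup\{f_s:s\in T\}\cup Y'$ but not by
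$K\cup\{f_s:s\in T\}\cup Y$.
\end{lemma}

\begin{proof}
Let $K$ be a basis of $M\con B$ that contains a basis of $(M\con B)|X$.
Then $r(A)-|K|=l$. So $(M\con K)|(A-K)$ has a basis
$F=\{f_1,\ldots,f_l\}$ that contains a basis $F_0$ of $(M\con K)|(X-K)$.

For $Z\subseteq B$, let $N_Z=(M\con(K\cup Z))|F$. Since
$r(K\cup Z)=|K|+r(Z)$, we have
$$r(N_Z)=l-\sqcap(A,Z)\quad\mbox{and}\quad
r_{N_Z}(F_0)=|F_0|-\sqcap(X\cup K,Z).$$
The set $K-X$ is independent in $M\con(X\cup B)$, so
$\sqcap(X\cup K,Z)=\sqcap(X,Z)$. Thus $N_Y$ and $N_{Y'}$ have the same
rank, but they give different ranks to $F_0$.

Suppose that $\cl_{N_{Y'}}(F')\subseteq\cl_{N_Y}(F')$ for every
$F'\subseteq F$. Add the elements of $F$ one at a time, starting with those
of $F_0$. At each step the rank increases in $N_Y$ by no more than it does
in $N_{Y'}$. The total increases are equal, so they are equal at each step,
and $F_0$ has the same rank in both matroids. This contradiction shows that
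some $f_t$ lies in $\cl_{N_{Y'}}(F')-\cl_{N_Y}(F')$ for some
$F'\subseteq F$, as required.
\end{proof}

For positive integers $k$ and $m$, let $R(k,m)$ be an integer such that
every colouring of the pairs from an $R(k,m)$-element set with $k2^{k+1}$
colours has a monochromatic set of size $m+1$. It exists by Ramsey's
Theorem. Let $n(k,m)=(k+1)R(k,m)$.

\begin{lemma}\label{ramsey}
Let $M$ be a matroid with no ladder of order at most $k$ and length $m$,
and let $n=n(k,m)$. Then $M$ has no chain of length $n$ with
$\lambda(A_1)=\cdots=\lambda(A_n)\le k$ for which there are sets
$X_i,X_i'\subseteq A_i$ and $Y_i\subseteq B_i$ satisfying
\begin{itemize}
\item[(a)] $\sqcap(X_i,Y_i)\ne\sqcap(X_i',Y_i)$ for each $i$, and
\item[(b)] $\sqcap(X_i,L[i,j]\cup Y_j)=\sqcap(X_i',L[i,j]\cup Y_j)$
whenever $i<j$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that such a chain exists. Pass to a subsequence of length $R(k,m)$
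on which $\sqcap(A_i,Y_i)$ is constant. For $i<j$, let
$Y_{ij}=L[i,j]\cup Y_j$. Then $Y_{ij}\subseteq B_i$ and, by
Lemma~\ref{links}(iv),
$$\sqcap(A_i,Y_{ij})=\sqcap(A_j,Y_j)=\sqcap(A_i,Y_i).$$

For each $i$, apply Lemma~\ref{frame} to $(A_i,B_i)$ twice, once for $X_i$
and once for $X_i'$, and fix the resulting sets and elements. Let $i<j$. By
(a) and (b), one of the two sets $X\in\{X_i,X_i'\}$ has
$\sqcap(X,Y_i)\ne\sqcap(X,Y_{ij})$. For this set, Lemma~\ref{frame}, with
$Y=Y_i$ and $Y'=Y_{ij}$, provides $t$ and $T$. Colour the pair $\{i,j\}$
by $t$, by $T$, and by which of the two sets was used. At most $k2^{k+1}$
colours occur, so there is a monochromatic set of $m+1$ indices.

For each of the first $m$ of these indices $i$, take the set $K$ and the
elements $f_s$ that belong to $i$ and to the common colour. Put $x_i=f_t$
and $\widehat X_i=K\cup\{f_s:s\in T\}$. Then
$x_i\notin\cl(\widehat X_i\cup Y_i)$, while
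$x_i\in\cl(\widehat X_i\cup Y_{ij})$ for each later index $j$ in the set.
This is a ladder of order at most $k$ and length $m$, a contradiction.
\end{proof}

\begin{lemma}\label{classes}
Let $M$ be a matroid with no ladder of order at most $k$ and length $m$,
and let $n=n(k,m)$. If $\lambda(A)\le k$, then
$|\cP(M,A)|\le(k+1)^{n-1}$.
\end{lemma}

\begin{proof}
Suppose not. We choose $X_i,X_i'\subseteq A$ and $Y_i\subseteq E(M)-A$ for
$i=n,n-1,\ldots,1$, in that order. Given $Y_{i+1},\ldots,Y_n$, the vector
$(\sqcap(X,Y_j):j>i)$ takes at most $(k+1)^{n-1}$ values as $X$ ranges over
the subsets of $A$. So two inequivalent sets $X_i$ and $X_i'$ have the same
vector. Choose $Y_i$ with $\sqcap(X_i,Y_i)\ne\sqcap(X_i',Y_i)$. The chain
in which every $A_i$ is $A$ now contradicts Lemma~\ref{ramsey}.
\end{proof}

With Theorem~\ref{ladder}, this shows that the $q$-entropic matroids form a
strongly pigeonhole class in the sense of Funk, Mayhew, and
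Newman~\cite{fmn}. For well-quasi-ordering we also need to know how the
classes behave along a chain.

Let $L$ be a link from $A$ to $A'$. By Lemma~\ref{links}(iii), if $X$ and
$X'$ are equivalent at $A$, then $X\cup L$ and $X'\cup L$ are equivalent at
$A'$. We call $L$ {\em faithful} if the converse holds for all
$X,X'\subseteq A$. Note that, if $L$ is not faithful and $L'$ is a link
from $A'$ to $A''$, then $L\cup L'$ is not faithful either.

\begin{lemma}\label{faithful}
Let $M$ be a matroid with no ladder of order at most $k$ and length $m$,
and let $n=n(k,m)$. In every chain of length $n+1$ with
$\lambda(A_1)=\cdots=\lambda(A_{n+1})\le k$, at least one of the links
$L_1,\ldots,L_n$ is faithful.
\end{lemma}

\begin{proof}
Suppose not. For each $i\le n$, choose sets $X_i$ and $X_i'$ that are not
equivalent at $A_i$, such that $X_i\cup L_i$ and $X_i'\cup L_i$ are
equivalent at $A_{i+1}$. Choose $Y_i\subseteq B_i$ with
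$\sqcap(X_i,Y_i)\ne\sqcap(X_i',Y_i)$. For $j>i$, the sets $X_i\cup L[i,j]$
and $X_i'\cup L[i,j]$ are equivalent at $A_j$. So, by
Lemma~\ref{links}(iii), condition~(b) of Lemma~\ref{ramsey} holds. This
contradicts that lemma.
\end{proof}

\section{Excluded minors}

A class of matroids has {\em bounded ladders} if, for each $k$, there is an
integer $m$ such that no member has a ladder of order at most $k$ and
length $m$. This property passes from a minor-closed class to its excluded
minors.

\begin{lemma}\label{exminor}
If no proper minor of a matroid $M$ has a ladder of order at most $k$ and
length $m$, then $M$ has no ladder of order at most $k$ and length $4m+1$.
\end{lemma}

\begin{proof}
Suppose that $M$ has such a ladder. If $|A_2|=1$, then $x_1=x_2$ and
$X_1=X_2=L_1=\emptyset$, so $x_2$ is both in and not in $\cl(Y_2)$. Hence
$|A_2|\ge 2$. Therefore some $e\in A_2$ is equal to $x_i$ for at most $2m$
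of the $4m$ indices $i\ge 2$. So there is a set $I$ of $m$ indices, all at
least $2$, such that $e\ne x_i$ for each $i\in I$, and such that $e$ lies
in all or in none of the sets $X_i$ with $i\in I$. Let $N=M\con e$ in the
first case and $N=M\del e$ in the second.

For $i,j\in I$ with $i<j$, the sets $B_i$, $Y_i$, and $L[i,j]$ avoid $e$.
The set $L[i,j]$ is a link from $A_i-\{e\}$ to $A_j-\{e\}$ in $N$. Indeed,
it still spans $B_i$ together with $B_j$, and, by~\eqref{eq:chain} and
monotonicity,
$$\sqcap_N(A_i-\{e\},L[i,j])\le\sqcap_M(A_i,L[i,j])=0.$$
Also $\lambda_N(A_i-\{e\})\le\lambda_M(A_i)$ for each $i\in I$. By the
choice of $N$, the two closure conditions for a ladder hold in $N$ with
$X_i-\{e\}$ in place of $X_i$. Thus $N$ has a ladder of order at most $k$
and length $m$, a contradiction.
\end{proof}

\section{Branch-width}\label{sec:bw}

Let $M$ be a matroid on a set $E$ with $|E|\ge 2$. A {\em decomposition} of
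$M$ is a rooted tree in which each non-leaf node has a left child and a
right child, and whose leaves are the elements of $E$. For a node $u$, let
$A_u$ be the set of leaves that are equal to or descended from $u$, and
write $\lambda(u)$ for $\lambda(A_u)$. The {\em branch-width} of $M$ is the
least $k$ such that $M$ has a decomposition with $\lambda(u)<k$ for all
$u$. This agrees with the usual definition, as one sees by subdividing an
edge of a cubic tree to make a root. Matroids with fewer than two elements
play no role below.

We need two results of Geelen, Gerards, and Whittle, which we state for
rooted trees. The first is the theorem on linked branch-decompositions
in~\cite[Section~2]{ggw}. The second is the lemma on cubic trees
in~\cite[Section~3]{ggw}, which goes back to Robertson and
Seymour~\cite{rs}. Paths include their ends.

\begin{theorem}\label{linked}
A matroid on $E$ with $|E|\ge 2$ and branch-width at most $k$ has a
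decomposition with $\lambda(u)<k$ for all $u$, such that, whenever $u$ is a
descendant of $v$, the number $\kappa(A_u,E-A_v)$ is the minimum of
$\lambda(z)$ over the nodes $z$ on the path from $u$ to $v$.
\end{theorem}

\begin{lemma}\label{trees}
Consider an infinite sequence of disjoint finite rooted trees in which each
non-leaf node has a left child and a right child. Let $w$ be a bounded
function from the nodes to the non-negative integers, and let $\preceq$ be
a quasi-order on the nodes with no infinite strictly descending sequence.
Suppose that $u\preceq v$ whenever $u$ is a descendant of $v$ and
$w(u)=w(v)\le w(z)$ for all $z$ on the path from $u$ to $v$. If the leaves
are well-quasi-ordered by $\preceq$ but the roots are not, then there is an
infinite antichain $v_1,v_2,\ldots$ of non-leaf nodes whose left children
form a non-decreasing sequence and whose right children form a
non-decreasing sequence.
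\end{lemma}

A {\em piece} is a pair $(M,A)$, where $M$ is a matroid and
$A\subseteq E(M)$. Let $(M,A)$ and $(M',A')$ be pieces, let
$\phi:A\to A'$ be an injection, and let $Z\subseteq A'-\phi(A)$. The map
$\Phi$ given by $\Phi(X)=\phi(X)\cup Z$ is an {\em embedding} if, for all
$X,X'\subseteq A$,
\begin{itemize}
\item[(E1)] $r_M(X)=r_{M'}(\Phi(X))-r_{M'}(\Phi(\emptyset))$, and
\item[(E2)] $X$ and $X'$ are equivalent at $A$ in $M$ if and only if
$\Phi(X)$ and $\Phi(X')$ are equivalent at $A'$ in $M'$.
\end{itemize}
We write $(M,A)\preceq(M',A')$ if there is an embedding. Embeddings
compose, so $\preceq$ is a quasi-order. An embedding with $|A|=|A'|$ has an
inverse, so there is no infinite strictly descending sequence. Each
embedding induces an injection from $\cP(M,A)$ to $\cP(M',A')$. Finally, if
$(M,E(M))\preceq(M',E(M'))$, then (E1) shows that $M$ is isomorphic to a
minor of $M'$.

\begin{theorem}\label{abstract}
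In a class of matroids with bounded ladders, the members of branch-width at
most $k$ are well-quasi-ordered by minors.
\end{theorem}

\begin{proof}
Choose $m$ such that no member of the class has a ladder of order at most
$k$ and length $m$, and let $n=n(k,m)$. Suppose that there is an infinite
sequence of members of branch-width at most $k$ in which no term is
isomorphic to a minor of a later term. We may assume that each term has at
least two elements. Take a decomposition of each term as in
Theorem~\ref{linked}. A node $u$ in the decomposition of a term $M$ gives a
piece $(M,A_u)$, and we order the nodes by applying $\preceq$ to their
pieces. The roots are not well-quasi-ordered. The leaves are, since there
are only finitely many pieces with $|A|=1$ up to mutual embedding.

We now construct a labelling $w$ for Lemma~\ref{trees}. Let $u$ be a node.
Consider the nearest proper ancestor $v$ of $u$ with
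$\lambda(v)\le\lambda(u)$. If $v$ exists and $\lambda(v)=\lambda(u)$, we
call $v$ the {\em successor} of $u$. In that case, by
Theorem~\ref{linked} and Lemma~\ref{links}(i), there is a link from $A_u$
to $A_v$, and we fix one. Let $u=u_0,u_1,u_2,\ldots$ be the finite sequence
of iterated successors of $u$. For $s<t$, by {\em the link from $u_s$ to
$u_t$} we mean the union of the fixed links between them. Let $\delta(u)$
be the largest $d$ for which there are indices $0\le t_0<\cdots<t_d$ such
that, for each $p<d$, the link from $u_{t_p}$ to $u_{t_{p+1}}$ is not
faithful. By Lemma~\ref{faithful}, $0\le\delta(u)<n$. Define
$$w(u)=n\lambda(u)+\delta(u).$$

Suppose that $u$ is a proper descendant of $v$ and that
$w(u)=w(v)\le w(z)$ for all $z$ on the path from $u$ to $v$. Then
$\lambda(u)=\lambda(v)\le\lambda(z)$ for all such $z$, so $v$ is an
iterated successor of $u$. Also $\delta(u)=\delta(v)$. Let $L$ be the link
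from $u$ to $v$. If $L$ were not faithful, then neither would be the link
from $u$ to any iterated successor of $v$. We could then put $u$ in front
of a sequence attaining $\delta(v)$, and get $\delta(u)>\delta(v)$. So $L$
is faithful. As $\sqcap(A_u,L)=0$, the map $X\mapsto X\cup L$ is an
embedding. Thus $u\preceq v$.

Lemma~\ref{trees} now gives an infinite antichain of pieces
$(M_i,P_i\cup Q_i)$, where $P_i$ and $Q_i$ are the disjoint sets belonging
to the left and right children, together with embeddings
$$(M_i,P_i)\to(M_{i+1},P_{i+1})\quad\mbox{and}\quad
(M_i,Q_i)\to(M_{i+1},Q_{i+1}).$$
The numbers $|\cP(M_i,P_i)|$ and $|\cP(M_i,Q_i)|$ are non-decreasing in
$i$, and they are bounded by Lemma~\ref{classes}. After discarding finitely
many terms, we may assume that they are constant. The embeddings then
induce bijections on classes. Use these to identify all of the sets
$\cP(M_i,P_i)$ with one finite set $\mathcal S$, and all of the sets
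$\cP(M_i,Q_i)$ with one finite set $\mathcal T$.

Let $X\subseteq P_i$ and $Y\subseteq Q_i$. By the definition of
equivalence, $\sqcap_{M_i}(X,Y)$ depends only on the classes of $X$ and
$Y$. This defines a function
$\pi_i:\mathcal S\times\mathcal T\to\{0,\ldots,k\}$. For
$W\subseteq E(M_i)-(P_i\cup Q_i)$, equation~\eqref{eq:chain} gives
$$\sqcap(X\cup Y,W)=\sqcap(X,Y\cup W)-\sqcap(X,Y)+\sqcap(Y,W).$$
So the class of $X\cup Y$ at $P_i\cup Q_i$ does not change when $X$ is
replaced by an equivalent set. By symmetry the same is true for $Y$. Hence
equivalence at $P_i\cup Q_i$ induces an equivalence relation $\approx_i$ on
$\mathcal S\times\mathcal T$.

There are finitely many possibilities for $(\pi_i,\approx_i)$, so we can
choose $i<j$ with $\pi_i=\pi_j$ and ${\approx_i}={\approx_j}$. Let
$\Phi_P:(M_i,P_i)\to(M_j,P_j)$ and $\Phi_Q:(M_i,Q_i)\to(M_j,Q_j)$ be the
composed embeddings. They preserve classes under our identifications. For
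$X\subseteq P_i$ and $Y\subseteq Q_i$, define
$\Phi(X\cup Y)=\Phi_P(X)\cup\Phi_Q(Y)$. Since ${\approx_i}={\approx_j}$,
the map $\Phi$ satisfies (E2). Since $\pi_i=\pi_j$, we have
\begin{align*}
r_{M_j}(\Phi(X\cup Y))
&=r_{M_j}(\Phi_P(X))+r_{M_j}(\Phi_Q(Y))-\sqcap_{M_i}(X,Y)\\
&=r_{M_i}(X\cup Y)+r_{M_j}(\Phi_P(\emptyset))+r_{M_j}(\Phi_Q(\emptyset)).
\end{align*}
Subtracting the case $X=Y=\emptyset$ gives (E1). So
$(M_i,P_i\cup Q_i)\preceq(M_j,P_j\cup Q_j)$, which is impossible in an
antichain.
\end{proof}

Our main result follows.

\begin{theorem}\label{main2}
Let $q\ge 2$ and $k\ge 1$ be integers, and let $\cM$ be a minor-closed
class of matroids, each of which is $q'$-entropic for some
$q'\in\{2,\ldots,q\}$. Then the members of $\cM$ with branch-width at most
$k$ are well-quasi-ordered by minors, and, up to isomorphism, only finitely
many excluded minors for $\cM$ have branch-width at most $k$.
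\end{theorem}

\begin{proof}
By Theorem~\ref{ladder}, $\cM$ has bounded ladders. By Lemma~\ref{exminor},
so does the class of its excluded minors. Apply Theorem~\ref{abstract} to
both classes. Non-isomorphic excluded minors are incomparable in the minor
order, so only finitely many of them have branch-width at most $k$.
\end{proof}

Theorems~\ref{main} and~\ref{wqo} are special cases. As another example,
fix a finite field $\bF$ and a positive integer $t$. Consider the matroids
whose elements can be assigned subspaces of an $\bF$-vector space so that
each set $X$ spans a space of dimension $t\,r(X)$. They form a minor-closed
class of $|\bF|^t$-entropic matroids, so Theorem~\ref{main2} applies to
them.

Finally, we recall the grid theorem of Geelen, Gerards, and
Whittle~\cite{grid}.

\begin{theorem}\label{gridthm}
For each planar graph $H$ and each integer $q\ge 2$, there is an integer
$k$ such that every matroid with no minor isomorphic to $M(H)$,
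$U_{2,q+2}$, or $U_{q,q+2}$ has branch-width at most $k$.
\end{theorem}

The next result contains Corollary~\ref{planar}.

\begin{corollary}\label{planar2}
Let $\cM$ be as in Theorem~\ref{main2} and let $H$ be a planar graph. Then
the members of $\cM$ with no $M(H)$-minor are well-quasi-ordered by minors,
and, up to isomorphism, only finitely many excluded minors for $\cM$ have
no $M(H)$-minor.
\end{corollary}

\begin{proof}
By Lemma~\ref{lines}, neither $U_{2,q+2}$ nor $U_{q,q+2}$ is in $\cM$. So
no member of $\cM$ has either of them as a minor, and an excluded minor for
$\cM$ that has one of them as a minor is isomorphic to it. By
Theorem~\ref{gridthm}, all of the other matroids in question have bounded
branch-width. Now apply Theorem~\ref{main2}.
\end{proof}

\end{document}
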